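\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\underline{p}}

\begin{document}
\title[Transonic characteristic discontinuities along large shear flows]
{Stability of Transonic Characteristic Discontinuities along Supersonic Shear Flows of Arbitrary Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

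\begin{abstract}
A steady supersonic Euler flow that leaves a wall at a convex corner is separated from the surrounding static gas by a characteristic discontinuity. This configuration is known to be stable when the incoming flow is close in $\BV$ to a constant state. We prove that it is globally stable for every supersonic shear flow of bounded variation, however large, under perturbations that are small in $\BV$ and in acoustic energy. The shear flow may contain any number of strong vortex sheets and entropy waves. We also find the sharp range of the linear $\BV$ estimate. It holds, with no energy assumption, if the logarithm of the impedance of the shear flow has total variation less than $\pi/2$, and it can fail when this variation equals $\pi/2$.
\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

We study the interface between a two-dimensional steady supersonic stream and a gas at rest, when the stream has large vorticity and large entropy variation. The state $U=(u,v,p,\rho)$ of a polytropic gas satisfies the full Euler system $\p_xW(U)+\p_yH(U)=0$, where
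\begin{equation}\label{euler}
W=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uB)^\top,\qquad
H=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB)^\top .
\end{equation}
Here $(u,v)=q(\cos\theta,\sin\theta)$ is the velocity, $c=\sqrt{\gamma p/\rho}$ with $\gamma>1$ is the sonic speed, $M=q/c$ is the Mach number, $B=\frac{q^2}{2}+\frac{c^2}{\gamma-1}$ is the Bernoulli function, and $S=c_v\log(p/\rho^\gamma)$ is the entropy.

The stream enters with state $U_0(y)$ through $\{x=0,\ y>0\}$ and fills the unknown domain $\Omega=\{x>0,\ y>g(x)\}$. The gas below $\Omega$ is at rest with pressure $\up$. This gives the free boundary problem
\begin{equation}\label{prob}
U=U_0\quad\text{on } x=0,\qquad\qquad p=\up,\quad v=g'(x)u\quad\text{on } y=g(x).
\end{equation}
We use the notion of solution of Chen--Kukreja--Yuan \cite{CKY1}.

\begin{definition}\label{def}
A Lipschitz function $g$ with $g(0)=0$ and a function $U\in L^\infty(\Omega)$ form a \emph{weak entropy solution} of \eqref{prob} if, for all $\phi\in C_0^\infty(\R^2)$,
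\[
\int_\Omega (W\phi_x+H\phi_y)+\int_0^\infty W(U_0)\phi(0,y)\dd y
=\up\int_0^\infty(0,g',-1,0)^\top\phi(x,g(x))\dd x,
\]
and $\int_\Omega\rho S(u\phi_x+v\phi_y)+\int_0^\infty\rho_0u_0S_0\,\phi(0,y)\dd y\le0$ whenever $\phi\ge0$.
\end{definition}

A \emph{supersonic shear flow} is a function $\bar U(y)=(\bar u(y),0,\up,\bar\rho(y))$ in $\BV(0,\infty)$ with $\inf\bar\rho>0$ and $\inf(\bar u-\bar c)>0$. Each one solves \eqref{prob} with $g=0$, and we ask which of them are stable.

Chen--Kukreja--Yuan \cite{CKY1} proved that a constant $\bar U$ is stable under small $\BV$ perturbations, and they obtained uniqueness and $L^1$ stability in \cite{CKY2}. One strong shock or one strong rarefaction wave at the corner was added by Kukreja--Yuan--Zhao \cite{KYZ} and Ding--Yuan \cite{DY}, with the incoming flow still nearly constant. See also \cite{CZZ} for one strong supersonic vortex sheet, and \cite{HKWX} for a transonic contact discontinuity in a finite nozzle. With several strong waves, a Glimm functional requires a condition limiting their repeated reflections; cf. \cite{Sch,AC}. Glimm--Lax \cite{GL} treated large variation and small amplitude for systems of two equations. For the full one-dimensional Euler system, the results of this type by Temple--Young \cite{TY} and Qu--Xin \cite{QX} hold on long but finite time intervals. We know of no earlier global existence theorem near a general supersonic shear flow.

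The quantities $S$ and $B$ are carried by streamlines, so we compare them at equal values of the stream function $m$, given by $\mathrm{d}m=\rho u\dd y-\rho v\dd x$ and $m(0,0)=0$. Below, $U(x,\cdot)$, $S_0$ and $B_0$ are regarded as functions of $m>0$, and $\|\cdot\|_{\BV}=\|\cdot\|_{L^\infty}+\TV$. The gas and $\up$ are fixed.

\begin{theorem}\label{thm1}
Let $\bar U$ be any supersonic shear flow. There are $\eps_*,C>0$, depending only on $\bar U$, such that if
\[
\eps:=\|U_0-\bar U\|_{\BV}+\|(p_0-\up,v_0)\|_{L^2}\le\eps_*,
\]
then \eqref{prob} has a weak entropy solution. It satisfies $u>c$, $B=B_0(m)$, and:
\begin{itemize}
\item[(i)] $\|g'\|_{L^\infty}+\|(p-\up,v)\|_{L^\infty}\le C\eps^{2/3}$, and
$\|g'\|_{L^2}+\sup_x\|(p-\up,v)(x,\cdot)\|_{L^2}\le C\eps$.
\item[(ii)] $\|S(x,\cdot)-S_0\|_{\BV}\le C\eps^2$ and $\TV(U(x,\cdot);(0,R))\le C\log(2+R)$ for all $x,R>0$.
\item[(iii)] As $x\to\infty$, $g'(x)$ has essential limit zero, and $U(x,\cdot)$ converges in $L^1_{\rm loc}([0,\infty))$ to a supersonic shear flow.
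\end{itemize}
\end{theorem}

For constant $\bar U$, the total variation of the solution in \cite{CKY1} is $O(\eps)$. The second theorem determines how far such an estimate extends. Define the \emph{impedance}
\[
Z=\frac{\rho q^2}{\sqrt{M^2-1}}=\frac{\gamma pM^2}{\sqrt{M^2-1}},
\]
and let $\bar Z$ be its value on $\bar U$.

\begin{theorem}\label{thm2}
{\rm(a)} Let $\bar U$ be a supersonic shear flow with $\TV(\log\bar Z)<\pi/2$. There are $\eps_*,C>0$ such that, if $\eps:=\|U_0-\bar U\|_{\BV}\le\eps_*$, then \eqref{prob} has a weak entropy solution with $\inf\rho u>0$ and
\begin{equation}\label{linear}
\|g'\|_{L^\infty}+\sup_x\|(p-\up,\ v,\ S-S_0)(x,\cdot)\|_{\BV}\le C\eps .
\end{equation}

{\rm(b)} There are a supersonic shear flow with $\TV(\log\bar Z)=\pi/2$ and data $U_0^\eps$, with $U_0^\eps-\bar U=O(\eps)$ in $\BV\cap L^2$, such that no sequence of weak entropy solutions with $\inf\rho u>0$ and $\eps\to0$ satisfies \eqref{linear} with a fixed $C$.
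\end{theorem}

\begin{remark}
Part (a) contains the existence theorem and the $\BV$ estimate of \cite{CKY1}. Its hypothesis involves only the Mach number. For example, it holds for every monotone Mach profile with values in $[\sqrt2,\,9.5]$. Part (b) shows that \eqref{linear} cannot be added to Theorem~\ref{thm1}.
\end{remark}

\begin{remark}
We do not know whether the $L^2$ assumption in Theorem~\ref{thm1} is needed for existence when $\TV(\log\bar Z)\ge\pi/2$. We claim neither uniqueness nor that the exponent $2/3$ is optimal.
\end{remark}

To prove Theorem~\ref{thm1}, we cut the stream into layers in which the shear is weak. We do not try to keep the total variation small. Instead we bound, in $\ell^3$, the amounts by which the waves crossing a streamline exceed a fixed large density. Rarefaction waves spread while they cross a layer, as in \cite{GL}, so this excess is controlled by the acoustic energy on the streamline. A sideways energy estimate, of the kind known for linear equations with $\BV$ coefficients (cf. \cite{BP}), bounds that energy over the whole streamline. Finally, the excess controls the entropy variation created by all interactions. The cubic structure of the interactions, and a length scale on which the entropy varies little, were already used in \cite{TY}.

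Section 2 collects the Riemann solvers and interaction estimates. Section 3 contains the front tracking scheme and the uniform estimates. We pass to the limit in Section 4 and study $x\to\infty$ in Section 5. Theorem~\ref{thm2} is proved in Section 6.

\section{Riemann Problems and Interaction Estimates}

\subsection{Euler equations in Lagrangian coordinates}
As in \cite{CKY2}, we use the coordinates $(t,m)$, where $t=x$ is called time. With $\tau=1/(\rho u)$, the problem becomes
\begin{equation}\label{lag}
\begin{gathered}
\tau_t-(\tan\theta)_m=0,\qquad (u+p\tau)_t-(p\tan\theta)_m=0,\qquad v_t+p_m=0,\\
B_t=0,\qquad S_t\ge0\quad\text{for } t,m>0;\qquad\qquad p=\up\quad\text{on } m=0.
\end{gathered}
\end{equation}
The two formulations are equivalent when $\tau$ is bounded above and away from zero (cf. \cite{Wag}). Indeed, define $y(t,m)$ by $y_m=\tau$, $y_t=\tan\theta$, $y(0,0)=0$, and put $g(t)=y(t,0)$. The change of variables is bi-Lipschitz, and for $\psi(t,m)=\phi(t,y(t,m))$,
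\[
\int_\Omega(W\phi_x+H\phi_y)=\iint\big(\tau W\psi_t+(H-W\tan\theta)\psi_m\big)\dd t\dd m .
\]
The entropy inequality transforms in the same way.

We regard $q$ and $Z$ as functions of $(p,S,B)$. Then
\begin{equation}\label{qder}
q_p=-\frac1{\rho q},\qquad q_{pp}=\frac{q}{Z^2},\qquad q_S<0 .
\end{equation}
The functions $\underline q,\underline\tau,\underline Z$ of $(S,B)$ are the values of $q,\tau,Z$ at $p=\up$, $\theta=0$. Put $P=p-\up$ and
\[
w^\pm=\sqrt{\underline Z(S,B)}\,\Big(\int_{\up}^p\frac{\mathrm{d}p'}{Z(p',S,B)}\pm\theta\Big),\qquad
w=(w^+,w^-),\qquad z=(w,S,B).
\]
The pairs $(S,B)$ that are supersonic at pressure $\up$ form an open convex set. Fix a compact subset $\cK_0$ of it, and a compact convex neighborhood $\cK$ of $\cK_0$ in it. All states below have $(S,B)\in\cK$ and $|w|$ small. There $z$ is a smooth system of coordinates, and $|w|$ is comparable to $|(P,\theta)|$.

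We write $a\lesssim b$ or $a=O(b)$ with constants depending only on $\cK_0$ and on the number $L$ in Theorem~\ref{thm3}. Also $a_\pm=\max(\pm a,0)$, and $\|\cdot\|_3$ is the $\ell^3$ norm.

Three functions will be used in the energy estimates:
\[
\mathcal E=\underline q-u-P\tau,\qquad F=\frac q{\cos\theta}-\underline q+\underline\tau P,\qquad G=(\tau-\underline\tau)v .
\]
By \eqref{qder}, both $\mathcal E$ and $F$ equal $\frac12\underline q(\theta^2+P^2/\underline Z^2)+O(|w|^3)$, while $G=O(|w|^2)$. The first two laws in \eqref{lag} give
\begin{equation}\label{energy}
\mathcal E_t+(P\tan\theta)_m=\underline q(S,B)_t .
\end{equation}
For smooth solutions with constant $(S,B)$, the first and third laws give
\begin{equation}\label{side}
G_t=v(\tan\theta)_m-(\tau-\underline\tau)p_m=F_m .
\end{equation}

\subsection{Wave curves}
Characteristic discontinuities lie on lines $m=\mathrm{const}$, and $(p,\theta)$ is continuous across them. The two acoustic families, labeled $\pm$, have slopes
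\[
\frac{\mathrm{d}t}{\mathrm{d}m}=\pm\Lambda^\pm(z),\qquad \Lambda^\pm=\frac{\cos(\arcsin(1/M)\pm\theta)}{\rho c}.
\]
At $w=0$ we have $\Lambda^+=\Lambda^-=q/Z$. Only $w^\pm$ varies in a simple $\pm$ wave. When it increases, so do $p$, $\pm\theta$, $1/M$ and $\rho c$. Hence $\p\Lambda^\pm/\p w^\pm<0$.

Let $e_\pm$ be the unit vector of the $w^\pm$ axis. An elementary $\pm$ wave with upstream state $z$ and \emph{strength} $\alpha$ has downstream state $z+J^\pm(\alpha;z)$, where
\begin{equation}\label{curve}
J^\pm(\alpha;z)=\alpha e_\pm+\alpha_+^3\,j^\pm(\alpha,z).
\end{equation}
It is a rarefaction wave if $\alpha<0$ and a shock if $\alpha>0$. The function $j^\pm$ is smooth, its $w^\pm$ and $B$ components vanish, and its $S$ component is positive. A shock has slope $\pm\Lambda^\pm(\alpha;z)$, where
\begin{equation}\label{lax}
\begin{gathered}
\Lambda^\pm(\alpha;z)=\Lambda^\pm(z+\tfrac\alpha2e_\pm)+O(\alpha^2),\\
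\Lambda^\pm(z+J^\pm(\alpha;z))<\Lambda^\pm(\alpha;z)<\Lambda^\pm(z).
\end{gathered}
\end{equation}
These are the classical properties of weak waves \cite{CF,Da}. For $\alpha\le0$ we set $\Lambda^\pm(\alpha;z)=\Lambda^\pm(z)$.

A $\pm$ \emph{front} is a jump \eqref{curve} with slope $\pm\Lambda^\pm(\alpha;z)$. Its \emph{size} is $|\alpha|$. A \emph{standing front} is an arbitrary jump $[z]=z_r-z_l$ across a line $m=\mathrm{const}$, with $z_l$ on the side of smaller $m$. Its \emph{mismatch} is $[(p,\theta)]$. On $m=0$ the mismatch is $p-\up$.

\subsection{Riemann problems}
\begin{lemma}\label{riem}
A standing front is resolved by a $-$ wave, a characteristic discontinuity and a $+$ wave, of sizes $O(|[(p,\theta)]|)$. The jump of $(S,B)$ need not be small. On $m=0$, the condition $p=\up$ is restored by a $+$ wave of strength $-(w^++w^-)+O(|w^++w^-|^3)$.
\end{lemma}
\begin{proof}
The states $z_l+J^-(\alpha^-;z_l)$ and $z_r+J^+(\alpha^+;z_r)$ must have the same $(p,\theta)$. At $w=0$,
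\begin{equation}\label{matrix}
\frac{\p(p,\theta)}{\p w}=\mathsf A(Z):=\frac12\begin{pmatrix}Z^{1/2}&Z^{1/2}\\ Z^{-1/2}&-Z^{-1/2}\end{pmatrix}.
\end{equation}
The first column of $\mathsf A(Z_r)$ and the second column of $\mathsf A(Z_l)$ are independent, uniformly on $\cK\times\cK$. So the implicit function theorem applies. The boundary condition is $w^++w^-=0$, and the last statement follows from \eqref{curve}.
\end{proof}

\subsection{Simplified solver}\label{simpl}
Suppose that $+$ fronts $\alpha_j^+$, $-$ fronts $\alpha_j^-$ and a standing front $[z]$, possibly zero, meet at a point. From each family that is present we let one front leave, with strength $\alpha^\pm=\sum_j\alpha_j^\pm$. A standing front joins the two resulting middle states. Put $A^\pm=\sum_j|\alpha_j^\pm|$, $A=A^++A^-$, and
\begin{equation}\label{omega}
\omega=\sum_\pm\Big(A^\pm\sum_{j<j'}|\alpha^\pm_j\alpha^\pm_{j'}|+(A^\pm)^3A^\mp\Big).
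\end{equation}

\begin{lemma}\label{inter}
The jump of the standing front changes by $O(|[z]|A^3+\omega)$, and its mismatch changes by $O(|[z]|A+\omega)$. If all incoming strengths are at least $-\nu$, where $\nu>0$, so are the outgoing ones.
\end{lemma}
\begin{proof}
Let $J^\pm_{\rm in}$ be the sum of the incoming $\pm$ jumps. The change of $[z]$ is
\[
\big(J^+(\alpha^+;z_r+J^-_{\rm in})-J^+_{\rm in}\big)-\big(J^-(\alpha^-;z_l+J^+_{\rm in})-J^-_{\rm in}\big).
\]
The linear terms of \eqref{curve} cancel. The cubic term has second $\alpha$-derivative $O(|\alpha|)$ and $z$-derivative $O(|\alpha|^3)$, which gives the first estimate. Up to this error, $z_l$ and $z_r$ change by the same vector, of length $O(A)$. This gives the second estimate.

Order the incoming fronts of one family in time. By \eqref{lax}, a front with $\alpha_j\le0$ can be overtaken by the next one only if $\alpha_j+\alpha_{j+1}>0$. So the sum of the strengths is at least $-\nu$.
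\end{proof}

\section{Construction of Approximate Solutions and Uniform Estimates}

We prove a more precise form of Theorem~\ref{thm1}. Let $0=a_0<a_1<\cdots\to\infty$ and $\ell_i=a_{i+1}-a_i$. The lines $m=a_i$ are called \emph{interfaces}, and the strip $a_i<m<a_{i+1}$ is the $i$-th \emph{layer}.

\begin{theorem}\label{thm3}
Given $\cK_0$ and $L\ge1$, there are $\delta,\eta_*,C_1>0$ with the following property. Suppose that $(S_0,B_0)$ takes values in $\cK_0$ and has total variation $V<\infty$, and that for all $i$,
\[
L^{-1}\le\ell_{i+1}/\ell_i\le L,\qquad \TV((S_0,B_0);(a_i,a_{i+1}))\le\delta .
\]
Put
\[
E=C_1e^{C_1V}\|(P_0,\theta_0)\|_{L^2}^2,\qquad
\eps_i=\TV((p_0,\theta_0);(a_i,a_{i+1}))+(E/\ell_i)^{1/3}.
\]
If $\eta:=\|(\eps_i)\|_3\le\eta_*$, then \eqref{lag} has a global weak solution with these data. For all $t$, $m$ and $i$,
\begin{equation}\label{bounds}
\begin{gathered}
|w|\lesssim\eta,\qquad \|S(t,\cdot)-S_0\|_{\BV}\lesssim\eta^3,\qquad \TV(z(t,\cdot);[a_i,a_{i+1}])\lesssim1,\\
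\|w(t,\cdot)\|_{L^2}^2+\|w(\cdot,m)\|_{L^2}^2\lesssim E .
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)--(ii) from Theorem~\ref{thm3}]
Let $\cK_0$ be a compact neighborhood of the range of $(\bar S,\bar B)$, and let $L=4\sup(\bar\rho\bar u)/\inf(\bar\rho\bar u)$. Finitely many points divide the half-line $y>0$ into open intervals on each of which $(\bar S,\bar B)$ has variation less than $\delta/2$. Subdivide the bounded intervals into pieces with lengths in $[\ell,2\ell]$, for a small $\ell$. Subdivide the unbounded one into pieces of lengths $2\ell,4\ell,8\ell,\dots$. Let the $a_i$ be the images of the division points under $m=\int_0^y\rho_0u_0$.

For small $\eps$, the conditions on the layers hold, and $V$ and $\sum1/\ell_i$ are bounded in terms of $\bar U$. Hence $\eta^3\le C\eps^2$. At most $C\log(2+R)$ layers meet $(0,R)$, and $g'=\tan\theta(\cdot,0)$. So \eqref{bounds} gives (i) and (ii).
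\end{proof}

\begin{remark}
Theorem~\ref{thm3} also admits perturbations of arbitrarily large total variation. Suppose that $U_0-\bar U$ is supported in $[0,R]$ and has Lipschitz constant $\lambda$. The cubes of its variations on the layers have sum $O(R\lambda^3\ell^2)$. We may take $\ell$ small, so a global solution exists once $\|U_0-\bar U\|_{L^\infty}$ is small in terms of $\bar U$, $R$ and $\lambda$.
\end{remark}

\subsection{Construction of approximate solutions}\label{scheme}
We may assume $E>0$ and $C_1\ge1$. On the $i$-th layer, $|w_0|\lesssim\eps_i$. Approximate the data by step functions with finitely many jumps, obtained by sampling in each layer, with $w=0$ and $(S,B)$ constant beyond some interface. We do this so that $z_0$ is approximated in $L^1_{\rm loc}$, and $w_0$ in $L^2$. The variations in the layers do not increase, and we keep the notation $z_0$, $\eps_i$, $E$.

Fix such data, a final time $T_0$, a small $\Delta>0$, and $\nu=\Delta^2$. We use \emph{release times} $0=t_0<t_1<\cdots$, with $\Delta/2\le t_n-t_{n-1}\le\Delta$, chosen so that at these times no fronts meet and no front reaches an interface. There are three rules.
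\begin{itemize}
\item[(1)] At each $t_n$ we apply Lemma~\ref{riem} to all standing fronts and all interfaces, including $m=0$. Rarefaction waves are divided into fronts of size at most $\nu$. We say that the new fronts are \emph{born}.
\item[(2)] A $\pm$ front that reaches an interface is \emph{absorbed}. Its jump becomes part of the standing jump there.
\item[(3)] At every other meeting point we use the solver of \S\ref{simpl}. Fronts of strength zero are kept.
\end{itemize}
Thus standing fronts store the errors until the next release. They play the role of the non-physical fronts of \cite{Br}; compare also the composite waves of \cite{ABCD}.

Each front that is born continues through the meeting points along a polygonal \emph{path} until it is absorbed. Paths of one family that meet coincide afterwards, and paths of opposite families meet at most once. The strength of a front is the sum of the birth strengths of the paths through it, and it is at least $-\nu$. No path is created between release times. So each step has finitely many interactions, and the construction continues as long as the states stay in the range of Section 2.

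Only finitely many layers, independently of $\Delta$, contain $\pm$ fronts before time $T_0$. We write $o(1)$ for quantities that tend to zero as $\Delta\to0$, with the step data, $T_0$ and all constants fixed. Such terms occur only in these layers.

\subsection{The excess of a measure}
For a finite measure $\mu\ge0$ on $\R$, with mass $|\mu|$, and for $\kappa\ge0$, define
\[
\cN_\kappa(\mu)=\sup\big\|\big((|\mu_j|-\kappa|I_j|)_+\big)_j\big\|_3 .
\]
The supremum is over finite sequences of compact intervals $I_j$, possibly points, each ending no later than the next begins, and over measures $\mu_j\ge0$ carried by $I_j$ with $\sum\mu_j\le\mu$. We use three elementary properties.
\begin{itemize}
\item[(N1)] $\cN_\kappa(\mu)$ increases with $\mu$, is at most $|\mu|$, and is at least the $\ell^3$ norm of the atoms. Also $\cN_{b\kappa}(b\mu)=b\,\cN_\kappa(\mu)$ and $\cN_{\kappa+\kappa'}(\mu+\mu')\le\cN_\kappa(\mu)+\cN_{\kappa'}(\mu')$.
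\item[(N2)] Up to a factor $3$, it suffices to take disjoint intervals, not necessarily closed, and $\mu_j=\mu|_{I_j}$. To see this, split each $\mu_j$ into its interior part and its two endpoint masses.
\item[(N3)] An order-preserving displacement of the mass within $[0,T_0]$, by distances at most $d$, changes $\cN_\kappa$ by at most $\kappa(4d^2T_0)^{1/3}$. Indeed, the lengths $|I_j|$ increase by at most $2d$ each and by at most $T_0$ in total.
\end{itemize}

The constants in the next two lemmas are absolute.

\begin{lemma}\label{drop}
Let $f$ be a step function on an interval, and let $\kappa>0$. Suppose that, for every finite family of non-overlapping intervals $[s_j,s_j']$,
\[
f(s_j)-f(s_j')\le\kappa(s_j'-s_j)+\xi_j\quad\text{with}\quad\|\xi\|_3\le X .
\]
Then $\|((f(s_j)-f(s_j'))_+)_j\|_3\lesssim X+(\kappa\|f\|_{L^2}^2)^{1/3}$ for every such family.
\end{lemma}
\begin{proof}
Let $d=f(s)-f(s')>0$ for one of the intervals. Either $f(s)\ge d/2$ or $f(s')\le-d/2$, and by symmetry we assume the former. Put $I=[s,\min(s',s+d/(8\kappa))]$. If $f(s)-f(r)\ge d/4$ for some $r\in I$, then $f(s)-f(r)-\kappa(r-s)\ge d/8$. Otherwise $|I|=d/(8\kappa)$ and $f\ge d/4$ on $I$, so $d^3\le128\kappa\int_If^2$. Now sum over the family.
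\end{proof}

\begin{lemma}\label{vitali}
Let $\kappa>0$ and $0\le f\in L^2(\R)$. Suppose that, for every finite family of disjoint intervals $[s_j,s_j']$,
\[
\mu([s_j,s_j'])\le\kappa(s_j'-s_j)+f(s_j)+f(s_j')+\xi_j\quad\text{with}\quad\|\xi\|_3\le X.
\]
Then $\cN_{6\kappa}(\mu)\lesssim X+(\kappa\|f\|_{L^2}^2)^{1/3}$.
\end{lemma}
\begin{proof}
Consider pieces with $|\mu_j|>6\kappa|I_j|$. Let $Q_j\supset I_j$ be the longest closed interval concentric with $I_j$ such that $\mu(Q_j)\ge6\kappa|Q_j|$. By Vitali's lemma there is a subfamily $Q_k$ such that the triples $3Q_k$ are disjoint and each $Q_j$ lies in some $9Q_k$. By maximality,
\[
\sum_j|\mu_j|^3\le\sum_k\mu(9Q_k)^3\le\sum_k(54\kappa|Q_k|)^3 .
\]
Put $E_k=\int_{3Q_k}f^2$. Choose $s_k,s_k'$ in the two outer thirds of $3Q_k$ with $f^2\le E_k/|Q_k|$ at both points. The hypothesis gives $3\kappa|Q_k|\le2(E_k/|Q_k|)^{1/2}+\xi_k$. Hence $(\kappa|Q_k|)^3\le|\xi_k|^3+\kappa E_k$.
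\end{proof}

\subsection{The a priori estimate}
Suppose that the approximate solution is defined for $t<T$, where $T\le T_0$. A level $m$ is \emph{regular} if it is not an interface and carries no standing front. For regular $m$, let $\mu_m^\pm$ be the measure on $[0,T)$ that has an atom $|\alpha|$ at the crossing time of each $\pm$ front $\alpha$. Put $\mu_m=\mu_m^++\mu_m^-$. For a constant $K\ge1$, define
\[
N_i=\sup\{\cN_{K/\ell_i}(\mu_m^\pm):\ m\in(a_i,a_{i+1})\text{ regular, both signs}\}.
\]
By (N3), $N_i$ also bounds the excess of the one-sided limits in $m$ from within the layer. Let $D_i$ be the sum of the amounts \eqref{omega} over the $i$-th layer. Our induction hypothesis is that, for $t<T$,
\begin{equation}\label{H}
|w|\le\delta,\qquad S-S_0\le\delta,\qquad \|(N_i)\|_3\le\delta,\qquad \sum_iD_i\le\delta .
\end{equation}

\begin{proposition}\label{main}
There are $K$ and $\delta$, depending only on $\cK_0$ and $L$, such that the following holds. If $\eta\le\delta$, $\Delta$ is small, and \eqref{H} holds, then
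\[
\|(N_i)\|_3+\big\|\big(\sup\nolimits_{\text{\rm layer }i}|w|\big)_i\big\|_3\lesssim\eta,\qquad \sup(S-S_0)+\sum_iD_i\lesssim\eta^3 .
\]
The last bound includes the meeting points on $t=T$.
\end{proposition}

The proof occupies \S\S3.4--3.6. We take $\delta K$ sufficiently small. Until $K$ is fixed, the implied constants are independent of $K$ and $\delta$. We shall often use the following consequences of (N1) and \eqref{curve}, valid at a regular level of the $i$-th layer:
\begin{equation}\label{cubes}
|\mu_m|\le2KT_0/\ell_i+2N_i,\qquad S(t,m)-S_0(m)\lesssim\sum_{\alpha\text{ crossing }m}|\alpha|^3\lesssim N_i^3 .
\end{equation}

\subsection{Standing fronts and energy estimates}
Let $m=m_k$ be a standing front that is not an interface. Let $d_k$ be the supremum of $|[z]|$ on it, including the initial jump $[z_0]$. Let $A_{k,n}$ be the total size of the fronts that reach it during $(t_{n-1},t_n)$, and let $\omega_{k,n}$ be the sum of the corresponding amounts \eqref{omega}. In the last, incomplete step we read $T$ for $t_n$. Let $r_{k,n}$ be the total size born on it at $t_n$. Put $\omega_k=\sum_n\omega_{k,n}$ and $b_k=\sum_nA_{k,n}^3$.

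\begin{lemma}\label{standing}
Suppose that $b_k$ and $\omega_k$ are small. For $n\ge1$, both $r_{k,n}$ and the mismatch during the $n$-th step are $O(d_kA_{k,n}+\omega_{k,n})$. Moreover,
\[
|[S]-[S_0]|\lesssim d_kb_k+\omega_k+r_{k,0}^3,\qquad d_k\lesssim|[z_0]|+\omega_k .
\]
\end{lemma}
\begin{proof}
The mismatch vanishes after each release, so the first claim follows from Lemmas~\ref{riem} and~\ref{inter}. During the $n$-th step, $[z]$ changes by $O(d_kA_{k,n}^3+\omega_{k,n})$. A release changes $[S]$ by $O(r_{k,n}^3)$. Summation gives the bound for $[S]$. Just after a release, $|[z]|\lesssim|[(S,B)]|$. Since $r_{k,0}\lesssim|[z_0]|$, we get $d_k\lesssim|[z_0]|+d_kb_k+\omega_k$.
\end{proof}

Under \eqref{H}, apply (N3) to $\mu^+_{m_k-}+\mu^-_{m_k+}$. For $m_k$ in the $i$-th layer this gives
\begin{equation}\label{sampled}
\cN_{2K/\ell_i}\Big(\sum_nA_{k,n}\delta_{t_n}\Big)\le2N_i+o(1),\qquad b_k\lesssim N_i^3+o(1),
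\end{equation}
where $\delta_t$ is the unit mass at $t$. So the lemma applies, and summing over the layer yields
\begin{equation}\label{dk}
\sum_kd_k\lesssim\delta,\qquad \sum_kr_{k,0}\lesssim\eps_i,\qquad
\sum_k\sup_t|[S]-[S_0]|\lesssim N_i^3+D_i+\eps_i^3+o(1).
\end{equation}
On an interface, the mismatch is bounded by a multiple of the total size absorbed since the last release. Steps have length at most $\Delta$. Hence Lemma~\ref{standing} and \eqref{cubes} give
\begin{equation}\label{mis}
\sum_{\text{standing fronts and interfaces}}\ \int_0^T|\text{mismatch}|\dd t=o(1).
\end{equation}

\begin{lemma}\label{en}
For a suitable $C_1$ and small $\Delta$, \eqref{H} implies
\[
\int_0^\infty|w(t,m)|^2\dd m\le E\quad(t<T),\qquad \int_0^T|w(t,m)|^2\dd t\le E\quad(m\text{ regular}).
\]
\end{lemma}
\begin{proof}
Shocks satisfy the jump conditions exactly. The error on a rarefaction front is $O(\alpha^2)=O(\nu|\alpha|)$ per unit length. The error on a standing front is bounded by a multiple of its mismatch. By \eqref{cubes} and \eqref{mis}, the total error is $o(1)$. Across a shock, $\underline q$ decreases by an amount comparable to $\alpha^3$. So integration of \eqref{energy} gives
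\begin{equation}\label{diss}
\sup_t\int|w|^2\dd m+\int\sum_{\alpha\text{ crossing }m}\alpha_+^3\dd m\lesssim\|w_0\|^2_{L^2}+o(1).
\end{equation}

Put $\mathcal F(m)=\int_0^TF\dd t$, which vanishes for large $m$. By \eqref{side}, $\mathrm{d}G=\mp\Lambda^\pm\mathrm{d}F$ along a simple $\pm$ wave curve. By \eqref{curve} and \eqref{lax}, the jump condition for \eqref{side} therefore fails by $O(\alpha^3)$ on a shock and by $O(\nu|\alpha|)$ on a rarefaction front. At regular levels,
\[
|\mathcal F'(m)|\lesssim|w(0,m)|^2+|w(T-,m)|^2+\sum\alpha_+^3+\nu|\mu_m| .
\]
The integral of the right side is controlled by \eqref{diss}.

At fixed $(p,\theta)$ we have $|\nabla_{S,B}F|\lesssim|w|^2\lesssim F$. Thus, across a standing front or an interface,
\[
\mathcal F(m-)\le\exp\big(C\sup_t|[(S,B)]|\big)\mathcal F(m+)+C\int_0^T|\text{mismatch}|\dd t .
\]
By \eqref{H}, \eqref{cubes} and \eqref{dk}, the exponents have sum $O(V+1)$. Integrating from $m=\infty$ proves the lemma.
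\end{proof}

\subsection{Spreading of waves in a layer}
Fix a layer $i$. Translate it to $0<m<1$, dividing both $t$ and $m$ by $\ell_i$. We keep the notation $T$, $\Delta$ for the rescaled quantities; for small steps we still have $\nu\le\Delta$. Lemma~\ref{en} becomes $\int_0^T|w|^2\dd t\le\eps_i^3$. Put
\[
X_i=\delta N_i+D_i+\eps_i+o(1),\qquad Y_i=X_{i-1}+X_i+X_{i+1}\qquad(X_{-1}=0).
\]
Note that $N_i^3\le X_i$. We treat the $+$ family; the other is symmetric.

Given $m_*\in(0,1]$ and an interval $I\subset[0,T]$, the \emph{bundle} $\cB$ consists of all $+$ paths that arrive at $I\times\{m_*\}$ from smaller $m$. Paths of one family do not cross. So at each regular level $m<m_*$, the fronts of $\cB$ are consecutive among the $+$ fronts. Let $I(m)$ be the convex hull of their crossing times, which may be empty, and let $\alpha(m)$ be the sum of their strengths. Let $\sigma$ be the total birth size of those paths of $\cB$ that are born in $m>0$, including those born at $t=0$. Define
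\[
h=|I(m_*-)|,\qquad h^*=\sup_m|I(m)|,\qquad \alpha=\alpha(m_*-),
\]
\[
e=\sigma+\delta\int_0^{m_*}\mu_m(I(m))\dd m .
\]
Then $|\alpha-\alpha(m)|\le\sigma$. Bundles without common paths are called \emph{disjoint}. Their intervals $I(m)$ are disjoint at every regular level.

\begin{lemma}\label{bundle}
{\rm(a)} If $m_*\ge\frac12$, then $\alpha_-\lesssim h+e+\nu$.

{\rm(b)} For any disjoint bundles $\cB_j$ there are $\xi_j\ge0$, with $\|\xi\|_3\lesssim X_i$, such that
\begin{equation}\label{B1}
h_j^*+e_j+|\alpha_j|\lesssim h_j+|\alpha_j(m)|+\xi_j
\end{equation}
for every regular $m$ below the final level of $\cB_j$. If that final level is at least $\frac12$, then also
\begin{equation}\label{B2}
(\alpha_j)_-\lesssim h_j+\xi_j .
\end{equation}
\end{lemma}
\begin{proof}
1. All states in the layer are within $O(\delta)$ of one state $z_*$ with $w=0$. Put
\[
\Lambda_*=\Lambda^\pm(z_*),\qquad \kappa_*=-\p_{w^+}\Lambda^+(z_*)>0,\qquad c_*=\frac{\p_{w^-}\Lambda^+(z_*)}{2\Lambda_*}.
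\]
To cancel the effect of the other family, we use the corrected width
\[
\mathcal H(m)=\int_{I(m)}(1-c_*w^-)\dd t=(1+O(\delta))|I(m)| .
\]
Let $I(m)=[s_1,s_2]$. Let $z_1$ and $z_2$ be the states just before $s_1$ and just after $s_2$. Let $\beta(m)\le\nu$ be the negative part of the strength of the last front. By \eqref{lax},
\[
s_1'\le\Lambda^+(z_1),\qquad s_2'\ge\Lambda^+(z_2)-C\beta(m).
\]
The $-$ fronts have slope $-\Lambda_*+O(\delta)$, and the jump of $w^-$ across a $+$ front is cubic. So at regular levels,
\begin{align*}
\mathcal H'&=(1-c_*w_2^-)s_2'-(1-c_*w_1^-)s_1'-c_*\Lambda_*(w_2^--w_1^-)+O\big(\delta\mu_m(I(m))\big)\\
&\ge\Theta(z_2)-\Theta(z_1)-C\beta(m)-C\delta\mu_m(I(m)),
\end{align*}
where $\Theta=(1-c_*w^-)\Lambda^+-c_*\Lambda_*w^-$. At $z_*$ we have $\p_{w^+}\Theta=-\kappa_*$ and $\p_{w^-}\Theta=0$. Summing the jumps of $\Theta$ over $I(m)$, we obtain
\[
\mathcal H'\ge-\kappa_*\alpha(m)-C\beta(m)-C\delta\mu_m(I(m)).
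\]
This also holds, with $\beta=0$, where $I(m)$ is empty.

Across a standing front, $I(m)$ can only grow, so $\mathcal H$ decreases by at most $Cd_kh^*$. Put $\bar\beta=\int\beta\dd m\le\nu$. By \eqref{dk},
\[
\mathcal H(m)-\kappa_*\alpha\,(m_*-m)\le\mathcal H(m_*-)+C(e+\bar\beta+\delta h^*).
\]
First take the supremum in $m$, and then let $m\to0$. This gives
\begin{equation}\label{width}
h^*\lesssim h+\alpha_++e+\bar\beta,\qquad\qquad \alpha_-\lesssim h+e+\bar\beta\quad\text{if } m_*\ge\tfrac12 .
\end{equation}
In particular, (a) holds.

2. For disjoint bundles, $\|(\beta_j(m))_j\|_3^3\le\nu^2|\mu_m|$, so $\|(\bar\beta_j)\|_3=o(1)$. Next, $\mu_m(I_j(m))\le2Kh_j^*+n_j(m)$ with $\|(n_j(m))_j\|_3\le2N_i$. Finally, Lemma~\ref{standing}, \eqref{sampled} and (N1) give
\begin{equation}\label{births}
\cN_{CKd_k}\Big(\sum_{n\ge0}r_{k,n}\delta_{t_n}\Big)\lesssim d_k(N_i+o(1))+\omega_k+r_{k,0}.
\end{equation}
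The births of the bundles $\cB_j$ on $m=m_k$ are admissible pieces of this measure, carried by the intervals $I_j(m_k+)$. Sum over $k$, integrate in $m$, and use Minkowski's inequality and \eqref{dk}. We get
\[
e_j+\bar\beta_j\lesssim\delta Kh_j^*+\xi_j,\qquad \|\xi\|_3\lesssim X_i .
\]
Since $\delta K$ is small, \eqref{width} now yields $e_j\lesssim\delta K(h_j+(\alpha_j)_+)+\xi_j$. Together with \eqref{width} and $|\alpha_j|\le|\alpha_j(m)|+e_j$, this proves (b).
\end{proof}

\subsection{Proof of Proposition~\ref{main}}
On a fixed level, the increment of $w^+$ over a time interval is the sum of the $+$ strengths in it, up to the cubic jumps across $-$ fronts. By \eqref{cubes}, these errors have total $O(X_i)$. We use this below without further comment.

\medskip
\emph{1. One bundle at the exit.} Take a regular level $m'\in(\frac12,\frac23)$ and let $f=w^+(\cdot,m')$. By \eqref{B2}, Lemma~\ref{drop} applies to $f$ with $\kappa\lesssim1$. Hence $f(s)-f(s')\le CX_i$ for all $s<s'$.

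A path needs at least a fixed time $c_0>0$ to go from $m'$ to $1$. If $T>c_0$, compare $f(s)$ with $f(0)=O(\eps_i)$ and with the smallest value of $|f|$ on $[T-c_0,T)$, which is $O(\eps_i)$ by Lemma~\ref{en}. This gives $|f|\lesssim X_i$ on $[0,T-c_0]$. So every bundle with final level $1$ has $|\alpha(m')|\lesssim X_i$; this is trivial if $T\le c_0$. By \eqref{B1}, every such bundle satisfies
\begin{equation}\label{one}
|\alpha|\lesssim h+X_i .
\end{equation}

\emph{2. The waves that leave the layer.} Let $\hat\alpha_n$ be the sum of the $+$ strengths absorbed at $m=1$ during $(t_{n-1},t_n)$. Put $\hat\mu=\sum_{0<t_n<T}|\hat\alpha_n|\delta_{t_n}$. We claim that
\begin{equation}\label{exit}
\cN_{K_0}(\hat\mu)\lesssim X_i\qquad\text{for some } K_0\lesssim1 .
\end{equation}

Take disjoint intervals $[s_j,s_j']$ of positive $\hat\mu$-measure. There are at most $2T/\Delta$ of them, so an error $O(\Delta)$ in each has $\ell^3$ norm $o(1)$. Let $\cB_j$ be the bundle absorbed during the steps with $t_n\in[s_j,s_j']$. It is the union of the disjoint bundles of the single steps, whose quantities $e$ have sum at most $e_j$. Apply Lemma~\ref{bundle}(a) to each step, and then \eqref{B1} to $\cB_j$. Since $\nu\le\Delta$, we obtain
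\[
\hat\mu([s_j,s_j'])=\alpha_j+2\sum_{t_n\in[s_j,s_j']}(\hat\alpha_n)_-\lesssim|\alpha_j|+(s_j'-s_j)+\xi_j,\qquad\|\xi\|_3\lesssim X_i .
\]

For $s\in[0,T]$, let $f(s)$ be the supremum of $|w(t,1-)|$ over $t\in[0,T)$ with $|t-s|\le2\Delta$. Put $f=0$ elsewhere. By Lemma~\ref{en} and the variation bound in \eqref{cubes}, $\|f\|_{L^2}^2\le\eps_i^3+o(1)$. If $[s_j,s_j']\subset[0,T]$, then $|\alpha_j|\le f(s_j)+f(s_j')$ up to the cubic errors. At most two of the intervals are not contained in $[0,T]$, and for these we use \eqref{one}. Lemma~\ref{vitali}, applied with a multiple of $f$, proves \eqref{exit}.

\medskip
\emph{3. The waves inside the layer.} Consider the interface $a_i$ just before $t_n$, $n\ge1$. The state on each side has changed since $t_{n-1}$ by the signed sum of the strengths absorbed there, up to cubic terms. At $t=0$ the mismatch is $O(Y_i)$. Use Lemma~\ref{riem}, and use \eqref{exit} for the $+$ family in layer $i-1$ (if $i\ge1$) and for the $-$ family in layer $i$. Adjacent layers have comparable lengths, so by (N1),
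\begin{equation}\label{entry}
\cN_{K_1}(\mu^+_{0+})\lesssim Y_i\qquad\text{for some } K_1\lesssim1 .
\end{equation}
The jump of $(S,B)$ across $a_i$ may be large here.

Now take any disjoint bundles $\cB_j$, and let $\mathcal M_j$ be the total birth size of all the paths of $\cB_j$. Choose $m>0$ below all standing fronts in the layer and all the final levels, and so small that \eqref{entry} holds for $\mu_m^+$. Lemma~\ref{drop}, applied to $\pm w^+(\cdot,m)$, gives $\|(\alpha_j(m))_j\|_3\lesssim Y_i$. Also $\mathcal M_j=\mu_m^+(I_j(m))+\sigma_j$. So \eqref{entry} and \eqref{B1} give
\begin{equation}\label{mass}
\mathcal M_j\le K_2h_j+\xi_j,\qquad \|\xi\|_3\lesssim Y_i,
\end{equation}
where $K_2\ge1$ is independent of $K$ and $\delta$. \emph{We now fix $K=K_2$.} Apply \eqref{mass} to the bundles of disjoint intervals on a regular level, and use (N2). With the symmetric result for the other family, we get
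\begin{equation}\label{NY}
N_i\lesssim Y_i .
\end{equation}

\emph{4. The interaction amounts.} By \eqref{entry} and \eqref{births}, the paths of the layer that are born during a time interval of length $O(1)$ have total birth size $O(1)$. A path stays in the layer for a time $O(1)$, and opposite paths meet at most once. Hence $\sum A^-\lesssim1$ along any $+$ path.

Group the $+$ paths by their endpoints on $m=1$ or $t=T$. This gives disjoint bundles with $h_j=0$, so by \eqref{mass},
\begin{equation}\label{trees}
\sum_j\mathcal M_j^3\lesssim Y_i^3 .
\end{equation}
At a meeting point on $\cB_j$ we have $A^+\le\mathcal M_j$. Any two paths merge only once, so the terms $A^+\sum|\alpha^+\alpha^+|$ of \eqref{omega} on $\cB_j$ have sum at most $\mathcal M_j^3$. Summing along each path gives $\sum A^+A^-\lesssim\mathcal M_j$, so the terms $(A^+)^3A^-$ have sum $O(\mathcal M_j^3)$. This count includes the points on $t=T$. Therefore
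\begin{equation}\label{DY}
D_i\lesssim Y_i^3 .
\end{equation}

\emph{5. Conclusion.} Put $Y=\|(Y_i)\|_3$. By \eqref{H}, $Y\lesssim\delta$. By \eqref{NY} and \eqref{DY},
\[
Y\lesssim\delta Y+Y^3+\eta+o(1).
\]
For small $\delta$ and then small $\Delta$, this gives $Y\lesssim\eta$.

Finally, apply Lemma~\ref{drop} to $\pm P$ and $\pm\theta$ on a regular level of the $i$-th layer. For non-overlapping intervals,
\begin{equation}\label{var3}
\sum_j|(p,\theta)(s_j',m)-(p,\theta)(s_j,m)|^3\lesssim Y_i^3 .
\end{equation}
Since $|w_0|\lesssim\eps_i$, it follows that $|w|\lesssim Y_i$ in the layer. The bound for $S-S_0$ is \eqref{cubes}. \qed

\subsection{Continuation}
Choose $\eta_*$ much smaller than $\delta$. Then \eqref{H} holds for small $T$. Let $T$ be the largest time up to which it holds, and suppose that $T<T_0$. Proposition~\ref{main} applies up to $T$.

At each point of the line $t=T$, the total outgoing size and the new values of $|w|$ are bounded by a constant times the adjacent old values of $|w|$. The increase of $S$ is cubic in these values. For a sufficiently short further time there is no new interaction, and each regular level is crossed only by fronts from a single point of $t=T$. So $N_i$ increases by $O(Y_{i-1}+Y_i+Y_{i+1})$, and \eqref{H} still holds. This contradiction shows that $T=T_0$.

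\section{Convergence and Existence of Weak Entropy Solutions}

\subsection{Compactness}
The approximate solutions satisfy \eqref{bounds} for $t<T_0$. The bounds on $w$ were proved above. At a fixed time, the $\pm$ fronts in a layer have total size $O(1)$ by Step 4. With \eqref{dk}, this bounds the variation of $z$ on the layer. The jumps of $S(t,\cdot)-S_0$ have sum $O(\eta^3)$: use \eqref{trees} on $\pm$ fronts, \eqref{dk} on standing fronts, and \eqref{cubes} on interfaces.

The fronts have bounded speed, so $t\mapsto z(t,\cdot)$ is uniformly Lipschitz in $L^1_{\rm loc}$. We also have $|\mu_m|_{[0,T]}|\le2KT/\ell_i+2\delta$ and $\inf\ell_i>0$. With \eqref{mis}, this gives
\begin{equation}\label{trace}
\int_0^T|(p,\theta)(t,m)-(p,\theta)(t,m')|\dd t\le C_T|m-m'|+o(1),
\end{equation}
where $C_T$ does not depend on the approximation.

Take a sequence of step data as in \S\ref{scheme}. For the $n$-th one, let $T_0=n$, and take $\Delta$ so small that all the errors $o(1)$ are at most $1/n$. By Helly's theorem, a subsequence converges in $L^1_{\rm loc}$, locally uniformly in $t$, to a function $z$. By \eqref{trace}, $(p,\theta)(\cdot,m)$ converges in $L^1_{\rm loc}$ for every $m$, including the trace at $m=0$. The bounds \eqref{bounds} pass to the limit. On individual lines $m=\mathrm{const}$ we read them as bounds for $(P,\theta)$.

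\subsection{Verification of the weak formulation}
As in the proof of Lemma~\ref{en}, the approximate solutions satisfy the three conservation laws in \eqref{lag} up to measures of total mass $o(1)$. They satisfy $B_t=0$ and $S_t\ge0$ exactly. By \eqref{mis}, $\int|p(t,0)-\up|\dd t=o(1)$. Hence $z$ is a weak solution of \eqref{lag} with the given initial and boundary data. This proves Theorem~\ref{thm3}. By \S2.1, it gives a weak entropy solution of \eqref{prob} with $g'=\tan\theta(\cdot,0)$.

\section{Asymptotic Behavior of Weak Entropy Solutions}

We prove Theorem~\ref{thm1}(iii). Along a further subsequence, the boundary traces converge almost everywhere. So \eqref{var3} holds for the limit at $m=0$, for times in a set of full measure. Hence $\theta(t,0)$ has an essential limit as $t\to\infty$. This limit is zero, since $\theta(\cdot,0)\in L^2$.

For each $R$, the function $t\mapsto\int_0^R|w(t,m)|^2\dd m$ is integrable on $(0,\infty)$ by \eqref{bounds}, and it is Lipschitz. So it tends to zero. The entropy increases in $t$ to a limit $S_\infty$, with $\|S_\infty-S_0\|_{\BV}\le C\eps^2$. Thus $z(t,\cdot)\to(0,S_\infty,B_0)$ in $L^1_{\rm loc}$, and this limit is a supersonic shear flow. The proof of Theorem~\ref{thm1} is complete.

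\section{The Sharp Range of the Linear Estimate}

In this section constants may depend on $\bar U$. Bounding multiple reflections by the variation of the logarithm of the impedance is classical for linear waves; see Atkinson \cite{At} and also \cite{DP}.

\subsection{Proof of Theorem~\ref{thm2}(a)}
We use the scheme of \S\ref{scheme} with $m=0$ as the only interface. The step data are obtained by sampling $z_0$, and are constant for large $m$. Let $\mathcal M$ be the total size born before time $T$. Assume that $\eps,\mathcal M\le\delta$, for a new small constant $\delta$.

Then $|w|\lesssim\eps+\mathcal M$, $S-S_0\lesssim\mathcal M^3$ and $b_k\le\mathcal M^3$. Counting pairs of paths as in Step 4 gives $\sum\omega_k\lesssim\mathcal M^3$. By Lemma~\ref{standing}, $\sum d_k\lesssim1$. Put
\[
\zeta_k=\tfrac12\big|[\log\underline Z(S_0,B_0)]\big|\ \text{ at } m_k,\qquad \vartheta_k=C(\delta d_k+\omega_k),\qquad\sigma_k=C(\omega_k+r_{k,0}).
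\]
Then $\sum\vartheta_k\lesssim\delta$ and $\sum\sigma_k\lesssim\eps+\mathcal M^3$. For small $\eps$, $\sum\zeta_k$ is less than $\pi/4$ by a fixed amount.

\medskip
\emph{1. One standing front.} Let $\mathsf A_l,\mathsf A_r$ be the matrices \eqref{matrix} for the two values of $\underline Z(S_0,B_0)$ at $m_k$. Let $s=(s^+,s^-)$ be the signed sums of the strengths that arrive during the $n$-th step. At the start of the step, $|[w]|+|[S]-[S_0]|\lesssim\vartheta_k$ by Lemma~\ref{standing}. During the step, $z_l$ changes by $(s,0,0)+O(A_{k,n}^3)$, and $[z]$ changes by $O(d_kA_{k,n}^3+\omega_{k,n})$. So the final mismatch is
\[
(\mathsf A_r-\mathsf A_l)s+O(\vartheta_kA_{k,n}+\omega_{k,n}).
\]
Up to an error of the same order, the released strengths solve $\mathsf A_r(s+\alpha^+e_+)=\mathsf A_l(s+\alpha^-e_-)$. The solution of this linear system satisfies
\[
|\alpha^\pm|\le(1-\operatorname{sech}\zeta_k)|s^\pm|+\tanh\zeta_k\,|s^\mp| .
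\]
On $[0,\pi/4]$ we have $\tanh\zeta\le\tan\zeta$. Also $2-\operatorname{sech}\zeta\le\sec\zeta$, because $\cos\zeta\cosh\zeta\le1$. Put $Q^\pm(m)=|\mu_m^\pm|$, and denote its limits at $m_k$ by $Q^\pm_l,Q^\pm_r$. Adding the passing and the released fronts, we obtain
\begin{equation}\label{flux}
\begin{aligned}
Q_r^+&\le(\sec\zeta_k+\vartheta_k)Q_l^++(\tan\zeta_k+\vartheta_k)Q_r^-+\sigma_k,\\
Q_l^-&\le(\sec\zeta_k+\vartheta_k)Q_r^-+(\tan\zeta_k+\vartheta_k)Q_l^++\sigma_k .
\end{aligned}
\end{equation}
Between standing fronts, $Q^+$ is nonincreasing and $Q^-$ is nondecreasing in $m$.

\medskip
\emph{2. Summation.} Suppose that $Q_r^-\le Q_r^+\tan\varphi+\lambda$, where $\varphi,\lambda\ge0$ and $\varphi+\zeta_k\le\pi/4$. Eliminate $Q_r^\pm$ from \eqref{flux}, and use
\[
\tan\zeta+\frac{\tan\varphi\,\sec^2\zeta}{1-\tan\varphi\tan\zeta}=\tan(\varphi+\zeta).
\]
This gives
\[
Q_l^-\le Q_l^+\tan(\varphi+\zeta_k+C\vartheta_k)+e^{C(\zeta_k+\vartheta_k)}\lambda+C\sigma_k .
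\]
For large $m$ we have $Q^-=0$. If $\delta$ is small, induction from above yields a fixed $\varrho<1$, independent of $\delta$, such that
\[
Q^-(m)\le\varrho\,Q^+(m)+C(\eps+\mathcal M^3)\qquad\text{for all regular } m .
\]
On the boundary, Lemma~\ref{riem} gives $Q^+(0+)\le(1+C\delta)Q^-(0+)+C\eps$. Hence $Q^+(0+)\lesssim\eps+\mathcal M^3$. The first line of \eqref{flux} and the discrete Gronwall inequality then give $\sup Q^\pm\lesssim\eps+\mathcal M^3$. Summing the births by Lemma~\ref{standing}, we find $\mathcal M\lesssim\eps+\mathcal M^3$. Thus $\mathcal M\lesssim\eps$.

\medskip
\emph{3. Conclusion.} Initially $\mathcal M\lesssim\eps$, and each later release adds $O(\mathcal M)$. So $\mathcal M\le\delta$ holds for all time if $\eps$ is small. By Lemma~\ref{standing}, the mismatches at any time have sum $O(\eps)$, and \eqref{mis} holds. We conclude that $\|(P,\theta)(t,\cdot)\|_{\BV}\lesssim\eps$ and $\|S(t,\cdot)-S_0\|_{\BV}\lesssim\eps^3$. The argument of Section 4 gives a solution satisfying \eqref{linear}. \qed

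\subsection{Proof of Theorem~\ref{thm2}(b)}
The example rests on the Wiener--Pitt phenomenon for the convolution algebra $M(\R)$ of finite complex measures. We use the following theorem of Hewitt and Kakutani \cite{HK}; see \cite[Theorem 5.4.1]{Ru}.

\smallskip
\emph{Let $\mathcal C\subset\R$ be a Cantor set that is linearly independent over $\mathbb Q$. Every linear functional of norm at most one on the nonatomic measures carried by $\mathcal C\cup(-\mathcal C)$ extends to a multiplicative linear functional on $M(\R)$.}
\smallskip

Such sets exist in every interval \cite[Chapter 5]{Ru}. Take $\mathcal C\subset(0,2)$, and let $\chi$ be a multiplicative extension of $\mu\mapsto\mu(-\mathcal C)-\mu(\mathcal C)$. It has norm one.

\medskip
\emph{1. The flow and the data.} Let $\zeta(\xi)$ be continuous and nondecreasing, with $\mathrm{d}\zeta$ carried by $\frac12\mathcal C$, $\zeta(0)=0$, and $\zeta=\pi/4$ on $[1,\infty)$. Define $\bar U$ by
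\[
\bar\rho=1,\qquad \bar M\ge\bar M(0)=2,\qquad \bar Z=\bar Z(0)e^{2\zeta(\xi)},\qquad \mathrm{d}\xi=\sqrt{\bar M^2-1}\dd y=\frac{\bar q}{\bar Z}\dd m .
\]
Then $\TV(\log\bar Z)=\pi/2$. In Lagrangian coordinates, take $(S_0,B_0)=(\bar S,\bar B)$, $w_0^+=0$ and $w_0^-=\eps f(\xi)$, where $f(\xi)=e^{2-\xi}$ for $\xi>2$ and $f=0$ otherwise. The perturbation lies where $\bar U$ is constant. So $U_0^\eps-\bar U=O(\eps)$ in $\BV\cap L^2$, also as a function of $y$.

\medskip
\emph{2. Linearization.} Suppose that \eqref{linear} holds along a sequence $\eps\to0$. Since $\mathcal E$ and $P\tan\theta$ are $O(\eps^2)$, \eqref{energy} shows that $(S-S_0)/\eps$ tends to zero weakly-$*$. Denote a weak-$*$ limit of $(P,\theta,w)/\eps$ again by $(P,\theta,w)$. By \eqref{lag} and \eqref{qder}, it is a bounded weak solution of
\[
P_\xi+\bar Z\theta_t=0,\qquad\theta_\xi+\bar Z^{-1}P_t=0,\qquad P|_{\xi=0}=0,\qquad w|_{t=0}=(0,f),
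\]
where $w^\pm=\bar Z^{-1/2}P\pm\bar Z^{1/2}\theta$. For $\xi>1$ we have $w^-=f(t+\xi)$ and $w^+=k(t-\xi)$, with $k=0$ on $(-\infty,-1)$. The bound \eqref{linear} is uniform in time, so $k'\in M(\R)$.

Let hats denote Laplace transforms at $\lambda>0$. For $\xi<2$, the functions $\phi^\pm=e^{\pm\lambda\xi}\hat w^\pm$ satisfy
\[
\mathrm{d}\phi^\pm=-e^{\pm2\lambda\xi}\phi^\mp\dd\zeta,\qquad \phi^+(0)+\phi^-(0)=0,
\]
and $(\phi^+,\phi^-)=(\hat k,\hat f)$ for $1<\xi<2$. Define compactly supported measures $\Phi^\pm(\xi)$ by
\begin{equation}\label{volt}
\Phi^\pm(\xi)=\pm\delta_0-\int_0^\xi\delta_{\mp2r}*\Phi^\mp(r)\dd\zeta(r).
\end{equation}
The integrals are taken in the weak sense, and the Volterra iteration converges in norm. By uniqueness, $(\phi^+,\phi^-)$ is a multiple of $(\hat\Phi^+,\hat\Phi^-)$. Hence $\hat k\,\hat\Phi^-(1)=\hat f\,\hat\Phi^+(1)$ for all $\lambda>0$, and so
\begin{equation}\label{conv}
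k'*\Phi^-(1)=f'*\Phi^+(1).
\end{equation}

\emph{3. The contradiction.} By \eqref{volt}, for $\xi<\xi'$,
\[
\Phi^\pm(\xi')-\Phi^\pm(\xi)=-\mu^\pm*\Phi^\mp(\xi)+O\big((\zeta(\xi')-\zeta(\xi))^2\big)
\]
in norm. Here $\mu^\pm$ is the image of $\mathrm{d}\zeta|_{(\xi,\xi')}$ under $r\mapsto\mp2r$, so $\chi(\mu^\pm)=\pm(\zeta(\xi')-\zeta(\xi))$. Thus $\psi^\pm=\chi(\Phi^\pm)$ satisfy $\mathrm{d}\psi^\pm=\mp\psi^\mp\dd\zeta$ and $\psi^\pm(0)=\pm1$. It follows that
\[
\psi^\pm=\sin\zeta\pm\cos\zeta .
\]
At $\xi=1$ we get $\psi^-=0$ and $\psi^+=\sqrt2$. Applying $\chi$ to \eqref{conv} gives $\chi(f')=0$.

However, $f'=\delta_2-f$. If $\chi$ vanishes on $L^1(\R)$, then $\chi(f')=\chi(\delta_2)\ne0$, because $\delta_2$ is invertible. Otherwise $\chi$ is the Fourier transform at a real frequency $s$ on the ideal $L^1(\R)$, and hence on $M(\R)$. Here $s\neq0$, since $\chi$ is negative on some positive measures. Then $\chi(f')=is\,e^{-2is}/(1+is)\ne0$. Both cases are contradictory, and Theorem~\ref{thm2} is proved. \qed

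\end{document}
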